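\documentclass{article}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eq}[1]{Eq.\,\ref{#1}}
\newcommand{\fm}{\,{\rm f}}
\newcommand{\mb}{\,{\rm mb}}

\begin{document}

\title{Highest Energy Nuclear Cross Sections\\ and a Sum Rule for the $\ln W$ Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the very high energy nucleon is a growing `black disc' with a constant `edge', the Glauber cross sections for any two nuclei have an explicit expansion in $\ln W$ ($W$ the nucleon-nucleon c.m.\ energy). We derive the $\ln^2W$, $\ln W$, constant and $1/\ln W$ terms for any monotonic edge, keeping all nucleon correlations and inelastic screening. The $\ln W$ term is governed by a length $\rho_A$ which measures the reach of the outermost nucleon. For an exponential or a sharp edge all growing terms cancel in $\sigma_{AB}-\sigma_{pA}-\sigma_{pB}+\sigma_{pp}$, which tends to $2\pi\rho_A\rho_B$. For structureless nucleons no other edge gives this cancellation for arbitrary nuclei. The nuclear $\ln W$ coefficient can thus be obtained from measurements at one energy. We also prove bounds valid at finite energy, and apply the results to nitrogen, oxygen and lead.
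\end{abstract}

\section{Introduction}

Fits to p-p scattering at the highest energies suggest a `black disc' \cite{comp} surrounded by an `edge' of fixed thickness $t\approx1.1\fm$ \cite{edge}. The radius of the disc is
\begin{equation}\label{R}
R=c\,\ln(W/m),\qquad c\approx0.13\fm ,
\end{equation}
where $1\fm=10^{-13}$\,cm and $1\fm^2=10\mb$. Stodolsky \cite{sto} carried this picture over to a nucleus by adding radii,
\begin{equation}\label{old}
\sigma_{pA}\approx\pi(R_A+R)^2,\qquad R_A\approx1.2\fm\,A^{1/3}.
\end{equation}
This gives a universal $\ln^2W$ term and a large term $2\pi cR_A\ln W$, which he proposed to test by varying the energy of a p-nucleus collider above 10\,TeV.

The universality of the leading term had been argued earlier by Frankfurt, Strikman and Zhalov \cite{fsz}, who studied the approach to it numerically. Present predictions for the LHC come from Monte Carlo Glauber calculations \cite{loi}, and the p-oxygen cross section has now been measured \cite{atlas}. These works leave open what the length $R_A$ in \eq{old} really is, and when radii may be added.

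Here we answer both questions within Glauber theory. The results are the expansion \eq{main}, the sum rule \eq{rule} with its converse, and the finite energy bounds \eq{band}. For equal discs at fixed positions, the geometry behind the first three terms of \eq{main} is known from the work of Capoyleas and Pach, Gorbovickis, and Csik\'os \cite{balls}. We extend it to a soft edge and to the next order. We have not found the sum rule in the literature.

\section{Nuclei}

Let nucleus $A$ strike nucleus $B$, a proton being the case $A=1$. Label the $N=AB$ pairs of nucleons by $k=(i,j)$. Pair $k$ collides head-on when the impact parameter ${\bf b}$ equals ${\bf z}_k={\bf s}_i+{\bf s}'_j$. Here ${\bf s}_i$ and ${\bf s}'_j$ are the transverse positions in the two nuclei, with the sign reversed for the projectile. We make three assumptions.

(i) The $S$-matrix is the Glauber product \cite{gla} of nucleon-nucleon transparencies, $S({\bf b})=\prod_k\eta_k(|{\bf b}-{\bf z}_k|)$. Each $\eta_k$ may depend on the internal states of its two nucleons, which is the Good-Walker description of inelastic screening \cite{gw}. These states are independent of the positions and are distributed as for a free nucleon. Interactions between the exchanges, such as triple-pomeron couplings linking several nucleons, are not included.

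(ii) The edge is constant: $\eta_k(b)=E_k(b-R)$, where $E_k$ is real, independent of $W$, and rises monotonically from 0 to 1.

(iii) The two nuclei are independent and unpolarized, so each is statistically invariant under rotations about the beam. Their many-body wavefunctions are otherwise arbitrary.

With $\av{\ }$ the average over positions and internal states,
\begin{equation}\label{three}
\begin{gathered}
\tfrac12\sigma^{TOT}=\int d^2b\,(1-\av S),\qquad
\sigma^{ABS}=\int d^2b\,(1-\av{S^2}),\\
\sigma^{IN}=\int d^2b\,(1-\av S^2).
\end{gathered}
\end{equation}
The absorption cross section $\sigma^{ABS}$ is the one computed in Monte Carlo Glauber work. The inelastic cross section $\sigma^{IN}$ contains in addition quasi-elastic scattering and diffractive dissociation.

\subsection{The expansion}

By (ii), $E_k$ is the distribution function of a random length $\xi_k$. Given the nucleons, draw the $\xi_k$ independently, and place at ${\bf z}_k$ a black disc of radius $r_k=R+\xi_k$ (no disc if this is negative). Then $\eta_k$ is the probability that disc $k$ misses ${\bf b}$, and $S$ is the probability that all of them do. If $U$ is the union of the discs and $|U|$ its area, we have exactly
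\begin{equation}\label{union}
\sigma=\av{|U|},
\end{equation}
where $\sigma=\frac12\sigma^{TOT}$ and the average now includes the $\xi_k$. The same equation gives $\sigma^{ABS}$ if the $\xi_k$ are drawn from $E_k^2$. It gives $\sigma^{IN}$ if we superpose two independent copies of the whole system of discs. In this section $\sigma$ stands for any of the three.

For a transverse direction $\theta$ put $x_k={\bf z}_k\cdot(\cos\theta,\sin\theta)$ and $y_k=dx_k/d\theta$. Define
\begin{equation}\label{H}
H=\max_k\,(x_k+\xi_k),\qquad Y=dH/d\theta ,
\end{equation}
so that $Y$ is the $y_k$ of the disc which reaches farthest. When all $r_k>0$, let $K$ be the convex hull of $U$. Its boundary consists of circular arcs and straight pieces. We cut the straight pieces at each point where a disc touches them and call their lengths $\ell$. These lengths are differences of the $y_k$, and like $H$ and $Y$ they do not depend on $R$. Finally let $L=\max_k(|{\bf z}_k|+|\xi_k|)$, and suppose $\av{L^3}$ is finite. We shall show that
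\begin{equation}\label{main}
\boxed{\ \sigma=\pi R^2+2\pi\av H R+\pi\av{H^2-Y^2}-\frac{\kappa}{R}+o(1/R),\ }
\end{equation}
with $\kappa=\frac1{24}\av{\sum\ell^3}$. Calling the first three terms $Q(R)$, we shall also show that for every $R>0$
\begin{equation}\label{unif}
|\sigma-Q(R)|\le20\pi\av{L^3}/R .
\end{equation}

\subsection{Derivation}

Take first a configuration with all $r_k>0$. The tangent to $K$ with normal $\theta$ lies at distance $R+H$ from the origin. Cauchy's formula for the area of a convex figure \cite{san} gives
\begin{equation}\label{cauchy}
|K|=\tfrac12\int_0^{2\pi}d\theta\,[(R+H)^2-Y^2].
\end{equation}
By (iii) the average of the right side is $Q(R)$. It remains to find the uncovered area $|K|-|U|$.

Discard any disc contained in another, and let $P$ be the convex hull of the centers. Move each point of an arc of the boundary of $K$ straight to the center of its disc. Move each straight piece linearly onto the segment joining its two centers. This deforms the boundary into a closed curve in $P$. A point of $K$ outside $P$ has winding number one before the deformation and zero after, so it is swept over. The arcs sweep only through discs. An uncovered point therefore lies in $P$, or in the trapezoid swept by a straight piece.

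Consider such a piece, with outward normal ${\bf n}$, joining the discs $({\bf z},r)$ and $({\bf z}',r')$. Put ${\bf z}_\lambda=(1-\lambda){\bf z}+\lambda{\bf z}'$, and likewise $r_\lambda$. The trapezoid consists of the points ${\bf b}={\bf z}_\lambda+u{\bf n}$ with $0\le\lambda\le1$ and $0\le u\le r_\lambda$, and its area element is $\ell\,d\lambda\,du$. Since $|{\bf z}-{\bf z}'|^2=\ell^2+(r-r')^2$,
\[
(1-\lambda)(|{\bf b}-{\bf z}|^2-r^2)+\lambda(|{\bf b}-{\bf z}'|^2-r'^2)
=u^2-r_\lambda^2+\lambda(1-\lambda)\ell^2 .
\]
If ${\bf b}$ is in neither disc the left side is non-negative. The depth of ${\bf b}$ below the straight piece then obeys
\begin{equation}\label{depth}
r_\lambda-u\le\lambda(1-\lambda)\ell^2/r_\lambda ,
\end{equation}
and the uncovered part of the trapezoid has area at most $\ell^3/(6\min r_k)$.

Now let $R\ge2L$, so that all $r_k\ge R/2\ge L$. A point ${\bf b}=\sum\lambda_k{\bf z}_k$ of $P$ satisfies $\sum\lambda_k|{\bf b}-{\bf z}_k|^2\le L^2$, so $P$ is covered. The periodic function $Y(\theta)$ jumps up by the lengths $\ell$ and has slope $-x_k$ in between, so $\sum\ell\le2\pi L$. Since each $\ell\le2L$, we obtain
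\[
0\le|K|-|U|\le8\pi L^3/3R .
\]
If instead $R<2L$, both $|U|$ and the right side of \eq{cauchy} lie between $-\pi L^2$ and $9\pi L^2$, whatever the signs of the $r_k$. They then differ by at most $10\pi L^2\le20\pi L^3/R$. Averaging proves \eq{unif}.

Finally let $R\to\infty$ for a fixed configuration. By \eq{depth} the uncovered points lie within $O(1/R)$ of the straight pieces. A disc which does not touch the line of a given piece stays a fixed distance from it, and eventually plays no role there. A disc which does touch it recedes from it by $v^2/2R+O(R^{-2})$ at distance $v$ from the point of contact. The notch under the piece thus has area
\[
2\int_0^{\ell/2}\frac{v^2}{2R}\,dv+O(R^{-2})=\frac{\ell^3}{24R}+O(R^{-2}).
\]
The bound $20\pi L^3/R$ allows us to average this limit, by dominated convergence. This proves \eq{main}.

\subsection{The nuclear length}

Since $R=c\ln(W/m)$, the $\ln^2W$ term is the same for all nuclei and all edges. Subtracting the p-p cross section gives
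\begin{equation}\label{rho}
\begin{gathered}
\sigma_{pA}-\sigma_{pp}=2\pi c\,\rho_A\ln(W/m)+{\rm const.}+O(1/\ln W),\\
\rho_A=\av H_{pA}-\av H_{pp}.
\end{gathered}
\end{equation}
The coefficient of this difference does not depend on the choice of the scale $m$.

For a sharp edge, $\xi_k=0$, the length $\rho_A$ becomes
\[
\rho_A^0=\av{\max_i x_i},
\]
the mean reach of the outermost nucleon in a given direction. For the deuteron, for example, it is one quarter of the mean p-n separation. One recovers \eq{old} for a sharp edge and a densely filled sphere, where $H\to R_A$, $Y\to0$ and $\kappa\to0$.

From now on $\sigma$ means $\sigma^{ABS}$ or $\frac12\sigma^{TOT}$. Keeping only the nucleon with the largest $x_i$ in \eq{H} shows that, for any edge and any screening,
\begin{equation}\label{low}
\rho_A\ge\rho_A^0 .
\end{equation}

\section{Sum Rule}

Consider, with all four cross sections taken at the same $W$,
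\[
X_{AB}=\sigma_{AB}-\sigma_{pA}-\sigma_{pB}+\sigma_{pp}.
\]
Any contribution to $\sigma_{AB}$ which depends on only one of the two nuclei drops out of $X_{AB}$. We therefore need only the cross terms in \eq{main}.

\subsection{Exponential edge}

The classic origin of a radius growing as $\ln W$ is an exponential tail whose strength is a power of the energy \cite{hei}. This corresponds to
\begin{equation}\label{expo}
\eta_k=\exp\big[-g_ig'_j\,e^{-(b-R)/a}\big],
\end{equation}
where $g_i,g'_j>0$ are the couplings of the internal states. Squaring $\eta_k$ only rescales the couplings, so both cross sections are treated together. For $g=1$ the thickness defined in Ref.\,\cite{edge} is $t=4\int\eta(1-\eta)\,db=4a\ln2$, giving $a\approx0.4\fm$.

Fix the nucleons and put $w_k=g_ig'_je^{x_k/a}$ and $Z=\sum w_k$. The probability that $x_k+\xi_k\le u$ is $\exp(-w_ke^{-u/a})$. So the probability density for disc $k$ to reach farthest, with $H=u$, is
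\[
(w_k/a)\,e^{-u/a}\exp(-Ze^{-u/a}).
\]
It follows that disc $k$ wins with probability $p_k=w_k/Z$, and that $H=a\ln Z+G$. Here $G$ has the distribution function $\exp(-e^{-G/a})$ and is independent of the nucleons and of the winner. (This property is familiar in the theory of random choice \cite{yel}.)

Because $x_k=x_i+x'_j$, the sum $Z$ factorizes. Hence $p_k=p_ip'_j$, and
\begin{equation}\label{split}
H=F_A+F_B+G,\qquad F_A=a\ln\sum_ig_ie^{x_i/a},\qquad\rho_A=\av{F_A}-\av{F_p}.
\end{equation}
We can now go through the terms of \eq{main}.

The term $\av H$ has no cross term, so $X_{AB}$ does not grow with energy. The term $\pi\av{H^2}$ has the cross term $2\pi\av{F_A}\av{F_B}$, which contributes $2\pi\rho_A\rho_B$. The cross term of $\av{Y^2}$ vanishes, since $\sum p_iy_i=dF_A/d\theta$ has zero average.

For $\kappa$, note that a straight piece occurs when two discs $k,k'$ tie for the maximum. Its length is $|y_k-y_{k'}|$, and this is also the Jacobian for trading the variable $\xi_{k'}$ for the angle of the tie. Triple ties have probability zero. The mean number of ties of $k$ with $k'$ per unit angle is therefore
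\[
|y_k-y_{k'}|\int du\,\frac{w_kw_{k'}}{a^2}e^{-2u/a}\exp(-Ze^{-u/a})
=|y_k-y_{k'}|\,\frac{p_kp_{k'}}a .
\]
Weighting with $\ell^3$ and counting each pair once gives
\begin{equation}\label{kap}
\kappa=\frac{\pi}{24a}\Big\langle\sum_{k,k'}p_kp_{k'}(y_k-y_{k'})^4\Big\rangle .
\end{equation}
Here $y_k-y_{k'}$ is a sum of two independent symmetric differences, one from each nucleus. Let $V_A$ be the variance of $y_i$ with the weights $p_i$. The cross term in the fourth power is then $6\cdot2V_A\cdot2V_B$. Moreover $d^2F_A/d\theta^2=V_A/a-\sum p_ix_i$ has zero average, so that
\[
\av{V_A}=a\mu_A,\qquad\mu_A\equiv\Big\langle\sum p_ix_i\Big\rangle ,
\]
and $V_p=0$. Collecting the terms, we have the sum rule
\begin{equation}\label{rule}
\boxed{\ \sigma_{AB}-\sigma_{pA}-\sigma_{pB}+\sigma_{pp}
=2\pi\rho_A\rho_B-\frac{\pi a\,\mu_A\mu_B}{R}+o(1/R).\ }
\end{equation}
Since $0\le\mu_A\le\rho^0_A\le\rho_A$, the second term is at most a fraction $a/2R$ of the first. No nuclear model has been used, and the couplings $g$ may fluctuate.

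For a sharp edge \eq{rule} holds with $a=0$. In this case $H=\max x_i+\max x'_j$, and the first three terms are handled as before. The resulting constant is the one in the kinematic formula for convex figures \cite{san}. The jumps of $Y$ are those of the two nuclei separately, occurring at different angles with probability one. So $\kappa$ is additive and the $1/R$ term cancels.

\subsection{Other edges}

There is a converse. Take nucleons without internal states, so that the $\xi_k$ are independent with a common distribution. Suppose $X_{AB}$ stays bounded for all $A$, $B$ and all wavefunctions. Then the edge is exponential or sharp.

To see this, note that by \eq{main} the combination $\av H_{AB}-\av H_{pA}-\av H_{pB}+\av H_{pp}$ must vanish. Shrink the nuclei to points, which is permitted since $H$ is continuous in the positions. The non-decreasing sequence $e_N=\av{\max(\xi_1,\dots,\xi_N)}-\av\xi$ then satisfies $e_{AB}=e_A+e_B$. If $2^j\le N^n<2^{j+1}$, it follows that $je_2\le ne_N\le(j+1)e_2$. Letting $n\to\infty$ gives $e_N=a\ln N$ for some $a\ge0$.

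On the other hand, if $q(v)$ is the inverse of the distribution function of $\xi$,
\[
e_N=N\int_0^1dv\,v^{N-1}\,[q(v)-\av\xi].
\]
An integrable function on $[0,1]$ is determined by its moments, so the $e_N$ fix the edge up to a shift. By \eq{split} the exponential edge has $e_N=a\ln N$, and the sharp edge has $e_N=0$. There is thus no other. The addition of radii assumed in \eq{old}, when extended to two nuclei, singles out these two edges.

An edge which only tends to the exponential form can be treated too. The important example is the Gaussian eikonal of Regge models, where $b-R$ in \eq{expo} is replaced by $(b^2-R^2)/2R$. We keep $a$ fixed. Then $r_k^2=R^2+2R\zeta_k$ (or zero, if this is negative), where $\zeta_k$ is distributed like the $\xi_k$ of \eq{expo}. Thus
\[
\xi_k=\zeta_k-\zeta_k^2/2R+O(R^{-2}),\qquad|\xi_k|\le2|\zeta_k|,\qquad|\xi_k-\zeta_k|\le2\zeta_k^2/R .
\]
\eq{unif} holds at each energy separately. By dominated convergence, the only change in $\sigma$ as $R\to\infty$ is $-\pi\av{\zeta^2}$, evaluated for the winning disc. For that disc $\zeta=G+(F_A-x_i)+(F_B-x'_j)$, a sum of independent terms. Hence \eq{rho} keeps its $\ln W$ coefficient, and
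\begin{equation}\label{regge}
X_{AB}\to2\pi\big[\rho_A\rho_B-(\rho_A-\mu_A)(\rho_B-\mu_B)\big].
\end{equation}
The growing terms still cancel. For $g=1$, the difference $\rho_A-\mu_A$ is $a$ times the mean entropy of the weights $p_i$, so the change in the constant is of second order in the thickness of the edge.

\section{Consequences}

\subsection{Finite energies}

At present energies $R$ is not large compared with a nucleus, so it is useful to have statements which need no expansion. Suppose that at some energy, where $R=R_0$, the nucleon is completely black at its center, so that all $r_k>0$. Project $U$ at that energy onto a transverse line, and let $\gamma$ denote the lengths of any gaps in this shadow. Then for any edge and all $R\ge R_0$,
\begin{equation}\label{band}
\sigma(R_0)+Q(R)-Q(R_0)-\epsilon\ \le\ \sigma(R)\ \le\ Q(R),\qquad
\epsilon=\frac\pi4\Big\langle\sum\gamma^2\Big\rangle .
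\end{equation}

The upper bound is $|U|\le|K|$. For the lower bound, $d|U|/dR$ is the perimeter of $U$. Almost every line meeting $U$ crosses its boundary at least twice. By Crofton's formula \cite{san}, the perimeter is therefore at least the length of the shadow integrated over $0\le\theta\le\pi$. This length is $2R+H(\theta)+H(\theta+\pi)-\sum\gamma$, and so
\[
\frac{d|U|}{dR}\ge\frac{d|K|}{dR}-\int_0^\pi d\theta\sum\gamma .
\]
As $R$ increases, each gap closes at the rate 2 and no new gap opens. A gap of initial length $\gamma$ thus contributes at most $\gamma^2/4$ to the integral over $R$. Averaging gives \eq{band}.

Only configurations in which $U$ is disconnected contribute to $\epsilon$. For p-p there is a single disc and $\sigma=Q$. So \eq{band} and \eq{low} imply that, apart from $\epsilon$, the excess $\sigma_{pA}-\sigma_{pp}$ grows between $W_0$ and $W$ by at least $2\pi c\rho_A^0\ln(W/W_0)$. The asymptotic coefficient is a lower limit on the growth at finite energy.

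\subsection{Nitrogen and oxygen}

For an illustration, take a sharp edge and independent nucleons with a Gaussian density of variance $s^2$ in each coordinate. Recentering does not change $|U|$, and the mean square radius about the center of mass is $3s^2(A-1)/A$. Let $\nu_1$ and $\nu_2$ be the first two moments of the largest of $A$ standard normal variables. Then $\av H=\nu_1s$, $\av{H^2}=\nu_2s^2$ and $\av{Y^2}=s^2$.

To find $\kappa$ we argue as in the theory of Gaussian polygons \cite{efr}. Whether two nucleons form a side of $P$ depends on them only through the line joining them. This line is independent of their separation $\ell$, whose density is proportional to $\ell\,e^{-\ell^2/4s^2}$. Hence $\av{\sum\ell^3}=6s^2\av{\sum\ell}=12\pi\nu_1s^3$, and \eq{main} becomes
\begin{equation}\label{gauss}
\sigma_{pA}=\pi\Big[R^2+2\nu_1sR+(\nu_2-1)s^2-\frac{\nu_1s^3}{2R}\Big]+o(1/R).
\end{equation}

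The tabulated moments \cite{tei} are $(\nu_1,\nu_2)=(1.703,\,3.21)$ for $A=14$ and $(1.766,\,3.41)$ for $A=16$. We fix $R$ from $\pi R^2=\sigma_{pp}$, using $68.0\mb$ at 5.36\,TeV and $74.7\mb$ at 9.62\,TeV \cite{loi}, and continue upward with the slope $c$. Table~\ref{tab} shows the results. The Monte Carlo of Ref.\,\cite{loi} uses charge densities, so for that comparison we take the rms charge radius. For comparison with data we remove the proton size from the charge radii \cite{ang}.

\begin{table}[h]
\centering
\begin{tabular}{lcccl}
\hline
 & $W$ (TeV) & rms radius (f) & $\sigma$ (mb) & comparison (mb)\\
\hline
p-O & 9.62 & 2.70 & 472 & $466\pm9$, Monte Carlo \cite{loi}\\
O-O & 5.36 & 2.70 & 1340 & $1313\pm44$, Monte Carlo \cite{loi}\\
p-O & 9.62 & 2.57 & 450 & $438\pm32$, ATLAS \cite{atlas}\\
p-N & 9.62 & 2.42 & 407 & $406\pm30$, ATLAS p-air \cite{atlas}\\
p-N & 57 & 2.42 & 474 & $505\pm22\,^{+28}_{-36}$, Auger p-air \cite{auger}\\
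\hline
\end{tabular}
\caption{The four terms of \eq{gauss}, combined with \eq{rule} at $a=0$ for O-O. The Monte Carlo values are the published ones for a sharp edge.}
\label{tab}
\end{table}

We have not proved that the omitted terms are small at these energies. The first two rows suggest that they are, and the second is a test of the sum rule itself. The closeness to the data should not be overrated, since the density is crude and a soft edge raises the values by several percent \cite{loi}. Still, \eq{old} taken literally, with $m$ the proton mass, gives $560\mb$ for p-O, well above the measurement.

For nitrogen $\rho^0_A=2.47\fm$. With this density the coefficient in \eq{rho} is thus at least $20\mb$ for every edge, against the estimate of $24\mb$ in Ref.\,\cite{sto}. For the sharp edge, $Q$ rises from $460\mb$ at 9.62\,TeV to $520\mb$ at 57\,TeV. By \eq{band} the cross section itself must then rise by at least $60\mb-\epsilon$ while remaining below $520\mb$. We expect $\epsilon$ to be negligible, as a gap requires an empty strip $3\fm$ wide running through the nucleus.

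\section{Experimental Checks}

For an exponential or sharp edge, the theory can be tested on the following points, each up to corrections of order $1/\ln W$.

\medskip\noindent
a) $X_{AB}$ is independent of energy, although each of its four terms grows as $\ln^2W$.

\smallskip\noindent
b) It factorizes: $X_{AB}^2=X_{AA}X_{BB}$.

\smallskip\noindent
c) It fixes the energy dependence of the p-nucleus cross section, through
\begin{equation}\label{one}
\sigma_{pA}-\sigma_{pp}\simeq{\rm const.}+c\,\sqrt{2\pi X_{AA}}\;\ln(W/m).
\end{equation}

\medskip
\eq{one} contains no nuclear parameter, and $X_{AA}$ needs only one energy. For lead at 5.02\,TeV, the measurements collected in Ref.\,\cite{loi} are $\sigma_{PbPb}=7.67\pm0.25$\,b and $\sigma_{pPb}=2.06\pm0.10$\,b, while $\sigma_{pp}\approx0.067$\,b. Identifying these with $\sigma^{ABS}$, we find $X=3.62\pm0.33$\,b, and so
\[
\rho_{Pb}\approx7.6\pm0.3\fm,\qquad2\pi c\,\rho_{Pb}\approx62\pm3\mb .
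\]
The errors are those of the nuclear cross sections only. The $1/R$ term of \eq{rule} could raise both numbers by up to about 7\%, and higher orders and diffractive contributions are not included. The data do not yet distinguish $\rho_{Pb}$ from $R_A=7.1\fm$.

Oxygen is of more interest for air showers. The LHC has run p-O at 9.62\,TeV and O-O at 5.36\,TeV. Measurements of both cross sections at a common energy would give $\rho_O$, and with it the nuclear $\ln W$ term for a constituent of the atmosphere, without a model of the nucleus.

\end{document}
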